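\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\closed}{cl${}_1\kern-1pt$-osed}
\newcommand{\Nw}{\mathrm{Nw}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\scl}{\mathrm{cl}_1}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\LRa}{\Leftrightarrow}

\begin{document}

\title[The network characterization of $k^*$-metrizable spaces]
{A Short Proof of the Network Characterization of $k^*$-Metrizable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the theorem of Banakh, Bogachev and
Kolesnikov that a Hausdorff space is $k^*$-metrizable exactly when it has a
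$\sigma$-compact-finite \closed\ $k$-network. The required section is given by
a single formula, and its values on a compact set lie in a product of finite
sets. The argument covers all six conditions of their theorem, as well as its
counterpart for $\cs^*$-metrizable spaces.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

In this note we simplify the proof of the basic theorem on $k^*$-metrizable
spaces, a class of generalized metric spaces due to T.~Banakh, V.~Bogachev and
A.~Kolesnikov \cite{BBK}.

A Hausdorff space $X$ belongs to this class if some continuous map from a
metrizable space onto $X$ has a section that sends compact sets to sets with
compact closure. Theorem~6.4 of \cite{BBK} turns this external definition into
an internal one. For regular $X$ it says that $k^*$-metrizability amounts to
the existence of a $\sigma$-compact-finite $k$-network. This is what places
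$\aleph_0$-spaces and $\aleph$-spaces in the class, and many of the
applications in \cite{BBK} to function spaces, locally convex spaces and
topological groups depend on it. Later work, such as \cite{LLL}, quotes the
theorem from \cite{BBK}, and we know of no proof besides the original one.

The substantial step is to build a section from a network. In \cite{BBK} the
network is well-ordered, and a point is coded by listing the members that
contain it. A given member occupies different places in the lists of different
points, and much of the work goes into controlling these places along a
convergent sequence. Compact sets are treated afterwards, by reduction to
sequences.

We use no ordering. We write the network as an increasing union of
compact-finite families $\NN_n$ and put
$$
s(x)=\Big(\bigcap\{N\in\NN_n:x\in N\}\Big)_{n\in\w}.
$$
Now a member of $\NN_n$ is taken into account at the $n$-th coordinate for all
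points at once, and this coordinate has only finitely many values on a compact
set. These two facts show directly that $s$ preserves precompact sets.

The ingredients have a long history. Coding points by sequences of sets goes
back to V.~Ponomarev \cite{Po}. Products of finite families were used to build
compact-covering maps by E.~Michael \cite{Mi} and by E.~Michael and K.~Nagami
\cite{MN}; see \cite{LY} and \cite{Ge} for later versions. Intersections of
all members of a family that contain a given point occur in Nagami's definition
of $\Sigma$-spaces \cite{Na}. From \cite{BBK} we keep the Network Hyperspace,
which is part of the statement, the plan of building a section from
intersections of network members, and the way of obtaining a network from a
base. What is new here is the choice of the section and the resulting proof.

Section~\ref{s1} treats the easy direction, from sections to networks. The
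section displayed above is studied in Section~\ref{s2}. In Section~\ref{s3} we
deduce Theorems~6.3 and 6.4 of \cite{BBK}. Beyond elementary facts on
compactness, the only outside result we use is that every metrizable space has
a $\sigma$-locally finite base \cite[\S4.4]{En}.

\section{Networks generated by sections}\label{s1}

In this section we fix the terminology, which is that of \cite{BBK}, and obtain
networks from sections. All spaces are Hausdorff. Maps are continuous, whereas
functions need not be. A {\em section} of a map $\pi:M\to X$ is a function
$s:X\to M$ with $\pi\circ s=\mathrm{id}_X$. A set is {\em precompact} if its
closure is compact.

A function $s:X\to M$ {\em preserves precompact sets} if $s(K)$ is precompact
for every compact $K\subset X$. It is {\em $\cs^*$-continuous} if the sequence
$(s(x_n))$ has an accumulation point in $M$ whenever $(x_n)$ converges in $X$.

\begin{definition}
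A space $X$ is {\em $k^*$-metrizable} if some map from a metrizable space to
$X$ has a section that preserves precompact sets. It is
{\em $\cs^*$-metrizable} if some such map has a $\cs^*$-continuous section.
\end{definition}

For $A\subset X$ let $\scl(A)$ be the set of limits in $X$ of convergent
sequences of points of $A$; thus $A\subset\scl(A)$. A family $\NN$ of subsets
of $X$ is
\begin{itemize}
\item a {\em $k$-network} if, whenever a compact set $K$ lies in an open set
$U$, some finite $\FF\subset\NN$ satisfies $K\subset\bigcup\FF\subset U$;
\item a {\em \closed\ $k$-network} if such an $\FF$ can always be chosen with
$\scl(\bigcup\FF)\subset U$;
\item a {\em \closed\ $\cs^*$-network} if, whenever $(x_n)$ converges to a
point of an open set $U$, some $N\in\NN$ with $\scl(N)\subset U$ contains $x_n$
for infinitely many $n$;
\item {\em compact-finite} (resp. {\em cs-finite}) if no compact set (resp.
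convergent sequence) meets infinitely many members of $\NN$.
\end{itemize}
The prefix $\sigma$ denotes a countable union of such families. When a
convergent sequence is viewed as a set, we include its limit, so that the set
is compact and sequentially compact. This does not affect cs-finiteness, since
the limit can be inserted as a first term.

\begin{proposition}\label{seq}
Let $s$ be a section of a map $\pi:M\to X$, where $M$ is metrizable.
\begin{enumerate}
\item If $s$ preserves precompact sets, then $s$ is $\cs^*$-continuous and
every compact subset of $X$ is sequentially compact.
\item If $s$ is $\cs^*$-continuous, then $s(K)$ is precompact for every
sequentially compact $K\subset X$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. If $(x_n)$ lies in a compact set, in particular if it converges, then some
subsequence $(s(x_{n_i}))$ converges in $M$. Applying $\pi$, we see that
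$(x_{n_i})$ converges as well.

2. Every sequence in $s(K)$ has an accumulation point in $M$. In a metrizable
space this is equivalent to precompactness.
\end{proof}

\begin{proposition}\label{net}
Every $k^*$-metrizable space has a $\sigma$-compact-finite \closed\
$k$-network. Every $\cs^*$-metrizable space has a $\sigma$-cs-finite \closed\
$\cs^*$-network.
\end{proposition}

\begin{proof}
Let $\pi:M\to X$ and $s:X\to M$ be as in the definition. In both cases $s$ is
$\cs^*$-continuous, by Proposition~\ref{seq}(1). Hence
\begin{equation}\label{eq1}
\scl(s^{-1}(W))\subset\pi(\overline W)\quad\mbox{for every }W\subset M.
\end{equation}
Indeed, if $x_n\to x$ and all $s(x_n)$ lie in $W$, then $(s(x_n))$ accumulates
at some $z\in\overline W$. So $(x_n)$ accumulates at $\pi(z)$, and $x=\pi(z)$.

Take a base $\BB=\bigcup_{n\in\w}\BB_n$ of $M$ with each $\BB_n$ locally
finite, and put $\NN_n=\{s^{-1}(B):B\in\BB_n\}$. We show that $\bigcup_n\NN_n$
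is the desired network. Let $K\subset X$ be a compact set in the first case and
a convergent sequence in the second. The set $C=\overline{s(K)}$ is compact
(in the second case by Proposition~\ref{seq}(2)). It meets only finitely many
members of each $\BB_n$, so $K$ meets only finitely many members of each
$\NN_n$.

Let $U\supset K$ be open. Since $\pi(C)\subset K\subset U$, we can cover $C$ by
finitely many sets $B_i\in\BB$ with $\overline{B_i}\subset\pi^{-1}(U)$. The
sets $s^{-1}(B_i)$ cover $K$, and $\scl(\bigcup_is^{-1}(B_i))\subset U$ by
\eqref{eq1}. In the second case one of them contains infinitely many terms of
the sequence.
\end{proof}

\section{Sections generated by networks}\label{s2}

In this section we carry out the main step. First we recall the Network
Hyperspace of \cite{BBK}.

Give the power set $\PP(X)$ the discrete topology, so that $\PP(X)^\w$ is
metrizable. For $x\in X$ let $\Nw(x)$ consist of the sequences
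$A_0\supset A_1\supset\cdots$ of non-empty subsets of $X$ such that every
neighborhood of $x$ contains some $\scl(A_n)$. The {\em Network Hyperspace} is
the subspace $\Nw(X)=\bigcup_{x\in X}\Nw(x)$ of $\PP(X)^\w$.

If $(A_n)\in\Nw(x)$, then any sequence of points $a_n\in A_n$ converges to $x$.
So $x$ is determined by $(A_n)$ and belongs to every $\scl(A_n)$. We write
$x=\lim(A_n)$. The function $\lim:\Nw(X)\to X$ is continuous: if
$\scl(A_m)\subset U$, then it sends into $U$ all elements of $\Nw(X)$ with
$m$-th term $A_m$, and these form a neighborhood of $(A_n)$.

Let $\NN_0\subset\NN_1\subset\cdots$ be families of subsets of $X$, with union
$\NN$. Define $s:X\to\PP(X)^\w$ by
\begin{equation}\label{eq2}
s(x)=(s_n(x))_{n\in\w},\qquad s_n(x)=\bigcap\{N\in\NN_n:x\in N\},
\end{equation}
the intersection of the empty family being $X$. Note that
$x\in s_{n+1}(x)\subset s_n(x)$.

\begin{proposition}\label{key}
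Suppose that a set $K\subset X$ has two properties:
\begin{enumerate}
\item[(a)] $K$ meets only finitely many members of each $\NN_n$;
\item[(b)] for every sequence $(x_n)$ in $K$ there is $x\in X$ such that, for
each open $U\ni x$, some $N\in\NN$ with $\scl(N)\subset U$ contains $x_n$ for
infinitely many $n$.
\end{enumerate}
Then $s(K)$ is a precompact subset of $\Nw(X)$, and $\lim s(y)=y$ for $y\in K$.
\end{proposition}

\begin{proof}
By (a), each $s_n$ takes only finitely many values on $K$. So $s(K)$ lies in a
product of finite sets, and its closure in $\PP(X)^\w$ is compact. We must show
that every point $(A_n)$ of this closure belongs to $\Nw(X)$.

For each $n$ choose $x_n\in K$ with $s_i(x_n)=A_i$ for all $i\le n$. Then
$x_n\in A_n\subset\dots\subset A_0$, so the sets $A_n$ are non-empty and
decrease. Let $x$ be the point that (b) gives for $(x_n)$. For an open
$U\ni x$ take $N$ as in (b). There is $n$ with $x_n\in N\in\NN_n$, because the
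families $\NN_n$ increase. Then
$$A_n=s_n(x_n)\subset N,$$
so $\scl(A_n)\subset U$. Thus $(A_n)\in\Nw(x)$.

Finally, $\lim s(y)=y$ for $y\in K$, since $y$ lies in every $s_n(y)$.
\end{proof}

\section{Characterizing $\cs^*$-metrizable and $k^*$-metrizable spaces}\label{s3}

In this section we apply Proposition~\ref{key} first to convergent sequences
and then to compact sets.

\begin{theorem}[Banakh--Bogachev--Kolesnikov]\label{cs}
The following properties of a Hausdorff space $X$ are equivalent:
\begin{enumerate}
\item $X$ is $\cs^*$-metrizable;
\item some section of $\lim:\Nw(X)\to X$ is $\cs^*$-continuous;
\item there is a $\sigma$-cs-finite \closed\ $\cs^*$-network for $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\Ra(1)$ holds because $\Nw(X)$ is metrizable, and
$(1)\Ra(3)$ is in Proposition~\ref{net}.

$(3)\Ra(2)$ A finite union of cs-finite families is cs-finite, so the network
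is an increasing union of cs-finite families $\NN_n$. Every convergent sequence
$K$ satisfies (a). It also satisfies (b): take for $x$ the limit of a
convergent subsequence of $(x_n)$. Constant sequences are allowed as $K$, so by
Proposition~\ref{key} formula \eqref{eq2} defines a section of $\lim$. This
section sends convergent sequences to precompact sets, and hence is
$\cs^*$-continuous.
\end{proof}

\begin{theorem}[Banakh--Bogachev--Kolesnikov]\label{main}
The following properties of a Hausdorff space $X$ are equivalent:
\begin{enumerate}
\item $X$ is $k^*$-metrizable;
\item $X$ is $\cs^*$-metrizable, and every compact subset of $X$ is
sequentially compact;
\item some section of $\lim:\Nw(X)\to X$ preserves precompact sets;
\item there is a $\sigma$-cs-finite \closed\ $\cs^*$-network for $X$, and every
compact subset of $X$ is sequentially compact;
\item there is a $\sigma$-compact-finite \closed\ $k$-network for $X$.
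\end{enumerate}
Suppose in addition that $X$ is {\em sequentially regular}, that is, each
neighborhood of a point $x$ contains $\scl(V)$ for some neighborhood $V$ of
$x$. Then one more equivalent property is:
\begin{enumerate}
\item[(6)] there is a $\sigma$-compact-finite $k$-network for $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, $(3)\Ra(1)$ holds because $\Nw(X)$ is metrizable, and $(1)\Ra(5)$ is
in Proposition~\ref{net}.
\smallskip

$(5)\Ra(3)$ Write the network $\NN$ as an increasing union of compact-finite
families $\NN_n$. Every compact set $K$ satisfies (a), so by
Proposition~\ref{key} it is enough to check (b). Given a sequence $(x_n)$ in
$K$, let $x\in K$ be one of its accumulation points, and let $U\ni x$ be open.
In the compact Hausdorff space $K$ the point $x$ has a compact neighborhood
$L\subset U$. Cover $L$ by a finite family $\FF\subset\NN$ with
$\scl(\bigcup\FF)\subset U$. Since $L$ contains $x_n$ for infinitely many $n$,
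so does some $N\in\FF$.
\smallskip

Thus (1), (3) and (5) are equivalent. Proposition~\ref{seq} gives $(1)\LRa(2)$,
Theorem~\ref{cs} gives $(2)\LRa(4)$, and $(5)\Ra(6)$ is trivial.
\smallskip

$(6)\Ra(5)$ Let $X$ be sequentially regular, and let a compact set $K$ lie in
an open set $U$. Cover $K$ by finitely many open sets $V_i$ with
$\scl(V_i)\subset U$, and let $V$ be their union. Any sequence in $V$ has a
subsequence in a single $V_i$, so $\scl(V)\subset U$. A $k$-network contains a
finite family $\FF$ with $K\subset\bigcup\FF\subset V$, and then
$\scl(\bigcup\FF)\subset U$. So every $k$-network for $X$ is \closed.
\end{proof}

\begin{remark}
{\rm The following steps of the proof in \cite[\S6]{BBK} are no longer needed.
\begin{itemize}
\item Preparing the network: closing it under finite intersections
(Proposition~6.1 there), arranging that every tail is again a network, and
enumerating it by ordinals.
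\item Controlling the enumeration: covering a convergent sequence by successive
blocks of the network in order to bound the $i$-th member that contains a term,
and passing to further subsequences in order to fix the place of a given
member.
\item Translating between the two kinds of networks: proving that the
$\cs^*$-network is a $k$-network (Proposition~6.2 there) and, in the other
direction, metrizing compact spaces with a countable network.
\end{itemize}
In particular, the cycle $(1)\Ra(5)\Ra(3)\Ra(1)$ above uses neither
$\cs^*$-networks nor Theorem~\ref{cs}.}
\end{remark}

\end{document}
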